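\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[boxruled,linesnumbered,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\TL}{\tilde O}
\newcommand{\BFS}{\textsc{Bfs}}
\newcommand{\MSR}{\textsc{Msrp}}

\title{Multiple Source Replacement Paths by Counting Votes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Multiple Source Replacement Path Problem, we are given an unweighted graph
and $\sigma$ sources, and we must find the distance from each source to each vertex
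after the failure of any one edge. (Gupta, Jain and Modi, PODC 2020) solved this
problem for undirected graphs by a randomized combinatorial algorithm in
$\TL(m\sqrt{n\sigma}+\sigma n^2)$ time. Recently, (Harada and Izumi, 2026) simplified
that algorithm and extended it to directed graphs. Both algorithms sample landmarks
at many scales, separate near failures from far ones, and run Dijkstra's algorithm
on weighted auxiliary graphs.

We prove the same theorem, for directed and undirected graphs, without any of these
steps. We take one sample of landmarks. At every vertex, each landmark votes for one
incoming edge. We then run a breadth first search for each source and each failure
in its shortest path tree, on a subgraph selected by the vote counts. The analysis
consists of one exchange argument, one union bound and a short induction. For
undirected graphs, the algorithm can also be made deterministic.
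\end{abstract}

\section{Introduction}

A replacement path is a shortest path from $s$ to $t$ that avoids a given failed
edge. For one pair $s,t$, the lengths of all replacement paths can be found in
$\TL(m+n)$ time\footnote{The graph has $n$ vertices and $m$ edges, and $\TL$
suppresses factors polylogarithmic in $n$.} in undirected graphs \cite{MMG89,HS01},
and in $\TL(m\sqrt n)$ time in unweighted directed graphs \cite{RZ12}. Chechik and
Cohen \cite{CC19} handled one source and all targets in $\TL(m\sqrt n+n^2)$ time in
undirected unweighted graphs. Gupta, Jain and Modi \cite{GJM20} then introduced the
following problem.

\medskip
{\bf Multiple Source Replacement Path Problem} ($\MSR$): {\it The input is an
unweighted graph $G=(V,E)$ and a set $\SSS\subseteq V$ of $\sigma$ sources. For all
$s\in\SSS$, $t\in V$ and edges $e$ on the shortest path from $s$ to $t$, output the
distance from $s$ to $t$ in $G-e$.}
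\medskip

Their main theorem is that a randomized combinatorial algorithm solves $\MSR$ in
undirected graphs in $\TL(m\sqrt{n\sigma}+\sigma n^2)$ time. Harada and Izumi
\cite{HI26} found a much shorter proof, which covers directed graphs too. It is the
simplest earlier proof that we know. In this paper, we give a simpler one, in the same
generality.

\begin{theorem}\label{thm:main}
In directed and in undirected graphs, $\MSR$ can be solved with high probability by a
randomized combinatorial algorithm in
$O(m\sqrt{n\sigma\log n}+\sigma n^2\log n)$ time.
\end{theorem}

The whole proof is in Sections \ref{sec:prelim}--\ref{sec:alg}, and it uses no outside
result other than Breadth First Search (\BFS). In Section \ref{sec:det}, which is not
needed for Theorem \ref{thm:main}, we choose the landmarks differently and obtain the
following.

\begin{theorem}\label{thm:det}
In undirected graphs, $\MSR$ can be solved by a deterministic combinatorial algorithm
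in $O(m\sqrt{n\sigma\log n}+\sigma n^2\log n)$ time.
\end{theorem}

We are not aware of an earlier deterministic algorithm that takes
$\TL(m\sqrt{n\sigma}+\sigma n^2)$ time for every $\sigma$.

\subsection{Related Work}

For $\sigma=1$, Chechik and Magen \cite{CM20} extended the bound of \cite{CC19} to
directed graphs. Deterministic algorithms for the undirected case were given by
Bil\`o et al.\ \cite{BCFS21} and by Dey and Gupta \cite{DG22}. For $\sigma=n$, the
oracle of Bernstein and Karger \cite{BK09} solves $\MSR$ in $\TL(mn+n^3)$ time. For
general $\sigma$, a conditional lower bound in \cite{GJM20} matches the term
$m\sqrt{n\sigma}$ for combinatorial algorithms.

We borrow several ideas from work on fault tolerant subgraphs. Parter and Peleg
\cite{PP13} used the fact that a subgraph only has to contain the last edge of each
replacement path. Ghaffari and Parter \cite{GP16} and Parter \cite{Par20} built such
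subgraphs from the \BFS\ trees of sampled vertices, together with the last edges that
are needed for failures close to the target. That few edges suffice for long shortest
paths is also the theme of the distance preservers of Bollob\'as, Coppersmith and Elkin
\cite{BCE05}. Section \ref{sec:det} uses the standard ball growing method of Awerbuch
\cite{Awe85}. Harada and Terao \cite{HT26} used thin \BFS\ layers around one source in a
related way, to derandomize the algorithm of \cite{RZ12}.

\section{Previous Approach: Harada and Izumi \cite{HI26}}

Fix a source $s$, a target $t$ and a failed edge $e$ at distance about $k$ from $t$.
Both \cite{GJM20} and \cite{HI26} start from the following observation, which we also
use: {\em a path to $t$ that is shorter than the distance from $e$ to $t$ cannot
contain $e$.} Suppose that a sampled vertex $r$, called a landmark, lies on the
replacement path shortly before $t$. Then the rest of the path can be taken to be an
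ordinary shortest path from $r$ to $t$.

The difficulty is that trying every landmark for every triple $(s,t,e)$ is too slow.
The remedy in \cite{GJM20} is to sample $O(\log n)$ landmark sets of geometrically
decreasing size. The far edges are divided into as many distance ranges, each with its
own landmark set, and the near edges are treated separately.

Harada and Izumi keep this division. They observe that the formulas for the different
cases form one system of recurrences. For each source, they encode the system as a
weighted auxiliary graph with a node for each pair $(t,e)$, a base node for each vertex,
and base, near and far edges. They prove the recurrence for each range, prove that
distances in the auxiliary graph are neither too small nor too large, and run Dijkstra's
algorithm.

\section{Our Approach}

The naive algorithm runs a \BFS\ in $G-e$ for each source $s$ and each edge $e$ of its
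shortest path tree. We do the same, but leave most edges out of most searches. Each
search runs in a subgraph of $G-e$, so it can never report a distance that is too small.
We only have to keep, for each $t$, the last edge of one replacement path to $t$.

To find these edges, let every vertex $r$ vote for the last edge of a shortest path from
$r$ to $t$, breaking ties by a fixed order. Our main observation (Lemma \ref{lem:last})
is the following: {\em if the failure is $k$ edges before $t$, then some replacement
path ends in an edge with at least $k-1$ votes.} So an edge with few votes is needed only
for a few failures. Since each vertex votes at most once at $t$, the total need is small.

Counting all the votes would take a \BFS\ from every vertex. Instead, we count only the
votes of $\TL(n/h)$ random landmarks, where $h\approx\sqrt{n/\sigma}$. An edge into $t$
with $\nu$ landmark votes is then kept for the last $h(\nu+1)$ failures on the way to
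$t$. This one rule replaces the landmark hierarchy, the distance ranges, the near and far
cases and the auxiliary graph.

\section{Notation}

\begin{itemize}
\item $G$ is a simple graph, directed or undirected, on $V=\{1,\dots,n\}$ with $n\ge2$.
An {\em arc} $(w,t)$ is an edge together with a direction, from $w$ to $t$, in which it
can be traversed. There are at most $2m$ arcs.

\item $|xy|$ is the distance from $x$ to $y$ in $G$, and $|xy\diamond e|$ is this
distance in $G-e$. Either may be $\infty$.

\item For a path $P$, $|P|$ is its number of edges and $P[x,y]$ is its part from $x$ to
$y$. Concatenation is written $P+Q$.

\item For a source $s$, $\TT_s$ is a \BFS\ tree rooted at $s$, and $st$ is the path from
$s$ to $t$ in $\TT_s$. If $e\notin st$, then $|st\diamond e|=|st|$. So only failures
$e\in\TT_s$ matter.

\item $d(s,t,e)$ is the value that our algorithm reports for $|st\diamond e|$.

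\item {\em With high probability} means with probability at least $1-n^{-c}$, where
$c\ge1$ is any fixed constant.

\item $h=\lceil\sqrt{(n\ln n)/\sigma}\,\rceil$. Note that $1\le h\le n$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\begin{definition}[Votes]
Let $r\ne t$ and $|rt|<\infty$. Among the last arcs $(w,t)$ of the shortest paths from
$r$ to $t$ in $G$, the vertex $r$ {\em votes} for the one with the smallest $w$. Let
$C(w,t)$ be the set of vertices that vote for $(w,t)$.
\end{definition}

For a fixed $t$, the sets $C(w,t)$ are pairwise disjoint.

\begin{definition}[Landmarks and budgets]\label{def:budget}
Draw $\lceil(c+2)(n/h)\ln n\rceil$ vertices independently and uniformly at random, and
let $\LL$ be the set of vertices drawn. The {\em budget} of an arc is
\[
b(w,t)=h\,\bigl(1+|C(w,t)\cap\LL|\bigr).
\]
\end{definition}

\begin{lemma}\label{lem:budget}
With high probability, $b(w,t)>|C(w,t)|$ for all arcs $(w,t)$.
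\end{lemma}

\begin{proof}
Before sampling, fix $\lfloor|C(w,t)|/h\rfloor$ disjoint groups of $h$ vertices in each
set $C(w,t)$. There are at most $n$ groups for each $t$, and so at most $n^2$ in all. A
group contains no landmark with probability at most
$(1-h/n)^{(c+2)(n/h)\ln n}\le n^{-c-2}$. By the union bound, with high probability every
group contains a landmark. In that case
$b(w,t)\ge h(1+\lfloor|C(w,t)|/h\rfloor)>|C(w,t)|$.
\end{proof}

\section{The Last Edge of a Replacement Path}\label{sec:last}

\begin{lemma}\label{lem:last}
Let $e$ be the $k$-th edge of $st$, counted from $t$, and let $|st\diamond e|<\infty$.
Among the shortest paths from $s$ to $t$ in $G-e$, let $P$ be one whose last arc $(w,t)$
has the smallest $w$. If $r$ is any of the $k-1$ vertices that immediately precede $t$
on $P$, then $P[r,t]$ is a shortest path in $G$, and $r$ votes for $(w,t)$. In
particular, $|C(w,t)|\ge k-1$.
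\end{lemma}

\begin{proof}
These $k-1$ vertices exist because $|P|\ge|st|\ge k$. Let $(w',t)$ be the arc into $t$
for which $r$ votes, and let $Q$ be a shortest path from $r$ to $t$ in $G$ that ends with
this arc. Then $|Q|\le|P[r,t]|<k$. The endpoint $u$ of $e$ that comes first on $st$ has
$|ut|=k$. So $Q$ does not visit $u$, and hence it avoids $e$.

Thus $P[s,r]+Q$ is a walk from $s$ to $t$ in $G-e$ of length at most $|P|$. It is
therefore a shortest path in $G-e$, and the choice of $P$ gives $w\le w'$. It also
follows that $|P[r,t]|=|Q|$, so $P[r,t]$ is a shortest path in $G$. This path ends with
$(w,t)$, so the definition of a vote gives $w'\le w$. Hence $w'=w$.
\end{proof}

\section{Finding All Replacement Paths}\label{sec:alg}

{\bf Construction of the subgraphs:} For a source $s$ and an edge $e\in\TT_s$, we collect
a list $H_e$ of edges of $G$ and search the subgraph $(\TT_s\cup H_e)-e$. Algorithm
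\ref{alg:main} is the complete procedure.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
choose $\LL$, run a \BFS\ from each landmark, and compute all budgets\;\label{ln:pre}
\ForEach{$s\in\SSS$}{
  compute $\TT_s$, and set $H_e\leftarrow\emptyset$ for each $e\in\TT_s$\;
  \ForEach{arc $(w,t)$ with $t\in\TT_s$}{
    add its edge to $H_e$ for each of the last $\min\{b(w,t),|st|\}$ edges $e$ of
    $st$\;\label{ln:add}
  }
  \ForEach{$e\in\TT_s$}{
    run a \BFS\ from $s$ in $(\TT_s\cup H_e)-e$, and let $d(s,t,e)$ be the distance
    found to $t$, for all $t$\;\label{ln:bfs}
  }
}
\caption{Algorithm for $\MSR$}\label{alg:main}
\end{algorithm}
\medskip

{\bf Size of the subgraphs:} Each landmark casts at most $n$ votes, and
$|\LL|=O((n/h)\log n)$. So, for each source,
\begin{equation}\label{eq:size}
\sum_{e\in\TT_s}|H_e|\;\le\;\sum_{(w,t)}b(w,t)\;\le\;h\,(2m+n|\LL|)\;=\;O(mh+n^2\log n).
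\end{equation}

{\bf Time taken by the algorithm:} After the \BFS\ from a landmark $r$, one pass over the
arcs finds, for every $t$, the smallest $w$ with an arc $(w,t)$ and $|rw|+1=|rt|<\infty$.
These are the votes of $r$. So line \ref{ln:pre} takes $O((m+n)|\LL|)$ time. Line
\ref{ln:add} walks up $\TT_s$ from $t$, in $O(b(w,t))$ time. Line \ref{ln:bfs} takes
$O(n+|H_e|)$ time, and it is run fewer than $n$ times per source. By \eqref{eq:size}, the
choice of $h$ and $\sigma\le n$, the total time is
\[
O\Bigl((m+n)\frac{n\log n}{h}+\sigma\,(mh+n^2\log n)\Bigr)
=O\bigl(m\sqrt{n\sigma\log n}+\sigma n^2\log n\bigr).
\]

{\bf Proof of Correctness:}

\begin{lemma}\label{lem:correct}
With high probability, $d(s,t,e)=|st\diamond e|$ for all $s\in\SSS$, $e\in\TT_s$ and
$t\in V$.
\end{lemma}

\begin{proof}
Assume the event of Lemma \ref{lem:budget}, and fix $s$ and $e$. Line \ref{ln:bfs}
searches a subgraph of $G-e$, so $d(s,t,e)\ge|st\diamond e|$. We prove the reverse
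inequality by induction on $|st\diamond e|$, which we may assume to be finite.

If $e\notin st$, which includes the case $t=s$, then the subgraph contains the path $st$
and we are done. Otherwise, take $k$, $P$ and $(w,t)$ as in Lemma \ref{lem:last}. Since
$b(w,t)>|C(w,t)|\ge k-1$, we have
\begin{equation}\label{eq:enough}
b(w,t)\ge k.
\end{equation}
So line \ref{ln:add} puts the last edge of $P$ in $H_e$, and this edge is not $e$. Since
$|sw\diamond e|=|P|-1$, the induction hypothesis applies to $w$. Hence
$d(s,t,e)\le d(s,w,e)+1\le|P|=|st\diamond e|$.
\end{proof}

The time bound and Lemma \ref{lem:correct} together prove the main theorem.

\begin{mainagain}
In directed and in undirected graphs, $\MSR$ can be solved with high probability by a
randomized combinatorial algorithm in
$O(m\sqrt{n\sigma\log n}+\sigma n^2\log n)$ time.
\end{mainagain}

\section{Deterministic Landmarks in Undirected Graphs}\label{sec:det}

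Randomness was used only to obtain \eqref{eq:enough}. In an undirected graph, we can use
the following landmarks instead.

\begin{lemma}\label{lem:ball}
If $G$ is undirected, then in $O(m+n)$ time we can deterministically find a set $\LL$ of
$O((n/h)\log n)$ vertices that meets every shortest path with $h$ vertices.
\end{lemma}

\begin{proof}
Let $\varepsilon=(4\log_2n)/h$. If $\varepsilon\ge1$, take $\LL=V$. Otherwise $h>4$, and we
repeat the following round until no vertex is left. Pick a remaining vertex, and let
$B_i$ be the ball of radius $i$ around it in the remaining graph. Find the least $i\ge0$
with $|B_{i+1}|\le(1+\varepsilon)|B_i|$. Call $B_i$ a {\em core}, add
$B_{i+1}\setminus B_i$ to $\LL$, and delete $B_{i+1}$.

A round is a \BFS\ that scans only the adjacency lists of its core. The cores are
disjoint, so the total time is $O(m+n)$ and $|\LL|\le\varepsilon n$. By the minimality of
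$i$, we have $n\ge|B_i|\ge(1+\varepsilon)^i\ge2^{\varepsilon i}$, and thus $i\le h/4$.

Now take a shortest path of $G$ that misses $\LL$, and consider the first round that
deletes one of its vertices. That vertex is in the core $B_i$. The whole path is still
present at the start of this round, and it cannot leave $B_i$ without entering
$B_{i+1}\setminus B_i\subseteq\LL$. So its two ends lie in $B_i$, at distance at most
$2i\le h/2$ from each other. The path therefore has at most $h/2+1<h$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Run Algorithm \ref{alg:main} with the set $\LL$ of Lemma \ref{lem:ball}. The time bound is
unchanged. Take $k$, $P$ and $(w,t)$ as in Lemma \ref{lem:last}. By that lemma, the $k-1$
vertices before $t$ on $P$ lie consecutively on a shortest path of $G$, and all of them
vote for $(w,t)$. They contain $\lfloor(k-1)/h\rfloor$ disjoint subpaths with $h$ vertices
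each, and every such subpath contains a landmark. So
$b(w,t)\ge h(1+\lfloor(k-1)/h\rfloor)\ge k$. This is \eqref{eq:enough}, and the rest of
the proof of Lemma \ref{lem:correct} applies as it stands.
\end{proof}

\end{document}
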